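\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title[Invariants in divided power algebras: a short proof]{A short proof of the basis theorem for invariants in divided power algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_s$ be the part of the divided power algebra of $\gl_n^*$, in characteristic $p$, in which all exponents are less than $p^s$. Tange found three bases for the $\GL_n$-invariants of $D_s$ in each degree $r\le n$. We prove his theorem by letting a cyclic group of order $p^s$ act, first on permutations and then on set partitions, and keeping only the fixed points.

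We also show directly that in these degrees the Lie algebra and the group have the same invariants.
\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, and let $G=\GL_n(k)$ act by conjugation on $\g=\gl_n(k)$. The divided power algebra $D$ of $\g^*$ has subalgebras $D_1\subseteq D_2\subseteq\cdots$, where $D_s$ is obtained by allowing only exponents less than $p^s$. As a $G$-module, $D_s$ is the distribution algebra of the $s$-th Frobenius kernel of $G$, so its invariants carry information about the centre of that algebra. The main result of Tange's paper \cite[Thm~2.2]{T} describes these invariants in degrees up to $n$ by three bases, made from the power sums and from the complete and elementary symmetric functions. Our purpose is to give a short proof of it.

The proof in \cite{T}, the only one we know of, handles the bases in two different ways. For the power sums it decomposes the symmetric group $S_r$ into conjugation orbits of $S_{p^s}$. A $p^s$-cycle is used to discard some orbits, and the sizes of the others are found modulo $p$ by Legendre's formula, a count of residues in a quotient of factorials, and an induction. The other two bases need a duality between lattices of symmetric functions and a lemma on the divided power maps, proved with the theorems of Lucas and Legendre.

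We keep from \cite{T} the description of invariants by multilinear trace functions and the idea of using a $p^s$-cycle. The difference is that we work throughout with the group $C$ generated by this cycle, and never with $S_{p^s}$. The permutations that commute with $C$ can be written down at once. Summing over them gives a formula, \eqref{eq.key} below, which reduces membership of $D_s$ to one condition on a class function. The class functions that belong to the other two bases count set partitions, up to sign, and the action of $C$ on set partitions shows that they satisfy the condition. No valuation of a factorial has to be computed, and the divided power maps are not needed.

The tools are classical. Passing to the centraliser of a $p$-subgroup is the idea behind the Brauer homomorphism. The relation between symmetric functions and set partitions goes back to Doubilet \cite{Dou}. Cyclic $p$-groups are a standard means of proving congruences between counting functions; see \cite[Sect~4]{Kal} for a recent example which, like ours, exploits the unique subgroup of order $p$. Congruences for characters of $S_r$ under the merging of equal cycles are studied in \cite[Sect~2]{PS} and \cite[Sect~4]{HM}. The congruence we need has the same shape, but concerns a permutation character divided by a product of factorials.

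Section~\ref{s.prelim} translates the problem into one about class functions. In Section~\ref{ss.group} we prove the criterion, Theorem~\ref{thm.crit}, and then the basis theorem, Theorem~\ref{thm.main}. Section~\ref{ss.inf} deals with the invariants of the Lie algebra. No result of \cite{T} is used in the proofs. We refer to that paper by the numbering of its arXiv version.

\section{Preliminaries}\label{s.prelim}
We fix integers $n,s\ge1$ and $r\ge0$, and write $q=p^s$ and $[r]=\{1,\ldots,r\}$. The matrix units are denoted by $E_{ij}$ and the corresponding coordinate functions by $x_{ij}$.

\subsection{Fixed points of $p$-groups}
Suppose that a finite $p$-group $C$ acts on a finite set $\Omega$ and that $w:\Omega\to k$ is constant on orbits. An orbit with more than one point has size divisible by $p$, so
\begin{equation}\label{eq.fix}
\sum_{\omega\in\Omega}w(\omega)=\sum_{\omega\in\Omega^C}w(\omega),
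\end{equation}
where $\Omega^C$ is the set of fixed points.

\subsection{Divided powers and multilinear functions}\label{ss.pol}
Let $D_{\mb Z}\subseteq\mb Q[x_{ij}]$ be the $\mb Z$-span of the monomials $x^{(t)}=\prod_{i,j}x_{ij}^{t_{ij}}/t_{ij}!$. By definition $D=k\ot_{\mb Z}D_{\mb Z}$, and $D_s\subseteq D$ is the span of the $x^{(t)}$ with all $t_{ij}<q$. A superscript $r$ indicates the part of degree $r$.

If $F$ is a symmetric $r$-linear function on $\gl_n(\mb Q)$, then the multinomial theorem gives
$$\frac1{r!}F(X,\ldots,X)=\sum_t F(E^t)\,x^{(t)}(X).$$
Here $t$ runs over the exponents with sum $r$, and $E^t$ is any $r$-tuple of matrix units in which $E_{ij}$ occurs $t_{ij}$ times. One calls $F$ the \emph{polarisation} of this polynomial. The formula shows that polarisation identifies $D^r_{\mb Z}$ with the symmetric $r$-linear functions $\gl_n(\mb Z)^r\to\mb Z$. It commutes with linear substitutions, including those with indeterminate coefficients. So we can, and will, identify the $G$-module $D^r$ with the space of symmetric $r$-linear functions $\g^r\to k$.

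The coefficient of $x^{(t)}$ in $F\in D^r$ is then $F(E^t)$. Hence $D_s^r=D^r$ for $r<q$, while for $r\ge q$ the function $F$ lies in $D_s^r$ if and only if
\begin{equation}\label{eq.Ds}
F(X_1,\ldots,X_{r-q},Y,\ldots,Y)=0\quad\text{for all $X_l\in\g$ and all matrix units $Y$.}
\end{equation}

\subsection{Trace functions}\label{ss.trace}
For $\pi\in S_r$ put
$$f_\pi(X_1,\ldots,X_r)=\prod_{(l_1\,\ldots\,l_d)}\tr(X_{l_1}\cdots X_{l_d}),$$
the product being over all cycles of $\pi$, fixed points included. These functions are $G$-invariant, and
\begin{equation}\label{eq.conj}
f_{\sigma\pi\sigma^{-1}}(X_1,\ldots,X_r)=f_\pi(X_{\sigma(1)},\ldots,X_{\sigma(r)})\qquad(\sigma\in S_r).
\end{equation}
Suppose that $n\ge r$. Then the $f_\pi$ are linearly independent, because $f_\pi(E_{1\sigma(1)},\ldots,E_{r\sigma(r)})$ is $1$ for $\sigma=\pi$ and $0$ for all other $\sigma\in S_r$. They also span the $G$-invariant $r$-linear functions on $\g$. This is Schur--Weyl duality for $n\ge r$, see \cite[Lem~3.1]{CL}. It is contained in Lemma~\ref{lem.inf} below, which we prove from scratch.

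For a class function $\phi:S_r\to k$ we define
$$F_\phi=\sum_{\pi\in S_r}\phi(\pi)f_\pi .$$
By \eqref{eq.conj} and the above, $F_\phi$ belongs to $(D^r)^G$ for every $n$, and for $n\ge r$ the map $\phi\mapsto F_\phi$ is an isomorphism from the space of class functions onto $(D^r)^G$.

\subsection{Symmetric functions and set partitions}
The polynomials $p_i$, $h_i$ and $e_i$ send a matrix $X$ to $\tr(X^i)$, $\tr(S^iX)$ and $\tr(\wedge^iX)$. They are the usual symmetric functions of its eigenvalues. Let $\lambda$ be a partition of $r$ with $m_i=m_i(\lambda)$ parts equal to $i$. Put $p_\lambda=\prod_ip_i^{m_i}$, define $h_\lambda$ and $e_\lambda$ likewise, and put $u_\lambda=\prod_im_i!$ and $z_\lambda=\prod_ii^{m_i}m_i!$. As in \cite{T}, the \emph{divided} $p_\lambda$, $h_\lambda$ and $e_\lambda$ are
$$p_\lambda/z_\lambda,\qquad h_\lambda/u_\lambda,\qquad e_\lambda/u_\lambda\qquad\text{in }\mb Q[x_{ij}].$$
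We write $p_\pi$ for $p_\lambda$ when $\pi$ has cycle type $\lambda$. We need the standard identities \cite[I.(2.14$'$)]{Mac}
\begin{equation}\label{eq.newton}
i!\,h_i=\sum_{\pi\in S_i}p_\pi,\qquad i!\,e_i=\sum_{\pi\in S_i}\sgn(\pi)p_\pi .
\end{equation}

A set partition of $[r]$ has \emph{shape} $\lambda$ if its block sizes are the parts of $\lambda$. Its blocks are not ordered. Define two class functions on $S_r$ as follows: $1_\lambda$ is the indicator function of the cycle type $\lambda$, and $\eta_\lambda(\pi)$ is the number of set partitions of shape $\lambda$ in which $\pi$ maps every block to itself.

\begin{lem}\label{lem.dict}
The divided $p_\lambda$, $h_\lambda$ and $e_\lambda$ lie in $D_{\mb Z}$, and their images in $D$ are the $F_\phi$ with $\phi=1_\lambda$, $\eta_\lambda$ and $\sgn\cdot\eta_\lambda$ respectively. The $\eta_\lambda$ are linearly independent over $k$, and so are the $\sgn\cdot\eta_\lambda$.
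\end{lem}
\begin{proof}
Since $p_\pi(X)=f_\pi(X,\ldots,X)$, the polynomial $\frac1{r!}\sum_\pi\phi(\pi)p_\pi$ has polarisation $F_\phi$ for every integer valued class function $\phi$. In particular it lies in $D_{\mb Z}$. For $\phi=1_\lambda$ it is $p_\lambda/z_\lambda$, as the class has $r!/z_\lambda$ elements.

Next fix a set partition of shape $\lambda$. By \eqref{eq.newton}, the sum of the $p_\pi$ over the $\pi$ that preserve each of its blocks is $h_\lambda\prod_j\lambda_j!$. There are $r!/(u_\lambda\prod_j\lambda_j!)$ such set partitions, and adding up gives $\sum_\pi\eta_\lambda(\pi)p_\pi=r!\,h_\lambda/u_\lambda$. The same computation with signs gives $r!\,e_\lambda/u_\lambda$.

Finally, a block preserved by $\pi$ is a union of cycles of $\pi$. So $\eta_\lambda$ is $1$ on the cycle type $\lambda$, and $0$ on every other cycle type with at most as many parts as $\lambda$. If we order the partitions by their number of parts, the table of values of the $\eta_\lambda$ is therefore unitriangular. Multiplication by $\sgn$ preserves independence.
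\end{proof}

\section{The invariants of $D_s$}
\subsection{Invariants of the group}\label{ss.group}
Consider the operation on partitions which replaces $q$ parts equal to $1$ by $q/p$ parts equal to $p$. Repeating it as long as possible turns any partition into one with $m_1<q$. Two partitions are \emph{$s$-equivalent} if the outcome is the same. Thus each $s$-equivalence class contains exactly one partition with $m_1<q$.

When $r\ge q$ we use the following notation. Put $r'=r-q$ and $\Lambda=[r]\setminus[r']$, and regard $S_{r'}$ as the subgroup of $S_r$ that fixes $\Lambda$ pointwise. Let $c$ be a $q$-cycle on $\Lambda$, let $C=\langle c\rangle$ and put $\rho=c^{q/p}$. For $\tau\in S_{r'}$, the cycle type of $\tau\rho$ in $S_r$ arises from that of $\tau$ by one application of our operation, and every application occurs in this way. So a class function $\phi$ is constant on $s$-equivalence classes if and only if
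\begin{equation}\label{eq.cond}
\phi(\tau)=\phi(\tau\rho)\quad\text{for all }\tau\in S_{r'}.
\end{equation}

\begin{thm}\label{thm.crit}
If the class function $\phi:S_r\to k$ is constant on $s$-equivalence classes, then $F_\phi\in(D_s^r)^G$. For $n\ge r$, the map $\phi\mapsto F_\phi$ is an isomorphism from the space of these class functions onto $(D_s^r)^G$.
\end{thm}
\begin{proof}
For $r<q$ the classes are singletons and $D_s^r=D^r$, so this was observed in Section~\ref{ss.trace}. Let $r\ge q$. We claim that for every class function $\phi$ and all $X_1,\ldots,X_{r'},Y\in\g$
\begin{equation}\label{eq.key}
F_\phi(X_1,\ldots,X_{r'},Y,\ldots,Y)=\tr(Y)^q\sum_{\tau\in S_{r'}}\big(\phi(\tau)-\phi(\tau\rho)\big)f_\tau(X_1,\ldots,X_{r'}).
\end{equation}
On the right, $f_\tau$ is the trace function of $r'$ matrices, equal to $1$ if $r'=0$.

The left side is the sum over $\pi\in S_r$ of $\phi(\pi)f_\pi(X_1,\ldots,X_{r'},Y,\ldots,Y)$. By \eqref{eq.conj} this term does not change when $\pi$ is conjugated by $c$. So by \eqref{eq.fix} we need only sum over the centraliser of $c$, which is $S_{r'}\times C$. Let $\tau\in S_{r'}$ and let $\gamma\in C$ have order $d$. Then $\gamma$ has $q/d$ cycles of length $d$ on $\Lambda$, and $\tr(Y^d)=\tr(Y)^d$ because $d$ is a power of $p$. Hence
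$$f_{\tau\gamma}(X_1,\ldots,X_{r'},Y,\ldots,Y)=\tr(Y)^qf_\tau(X_1,\ldots,X_{r'}).$$
Moreover $\phi(\tau\gamma)$ depends only on $\tau$ and $d$. The group $C$ has one element of order $1$, it has $p-1$ elements of order $p$, and for $d>p$ the number $d-d/p$ of elements of order $d$ is divisible by $p$. So $\sum_{\gamma\in C}\phi(\tau\gamma)=\phi(\tau)-\phi(\tau\rho)$, and \eqref{eq.key} follows.

If $\phi$ satisfies \eqref{eq.cond}, then \eqref{eq.key} and \eqref{eq.Ds} give $F_\phi\in D_s^r$. Conversely, if $n\ge r$, then any element of $(D_s^r)^G$ is $F_\phi$ for a unique class function $\phi$. Taking $Y=E_{11}$ in \eqref{eq.key} and using the independence of the $f_\tau$, we obtain \eqref{eq.cond}.
\end{proof}

\begin{thm}[{Tange \cite[Thm~2.2]{T}}]\label{thm.main}
Each of the following three families is contained in $(D_s^r)^G$ for every $n$, and is a basis of $(D_s^r)^G$ if $n\ge r$:
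\begin{enumerate}[{\rm(i)}]
\item the sums $\sum_{\lambda\in K}p_\lambda/z_\lambda$, where $K$ runs over the $s$-equivalence classes of partitions of $r$;
\item the $h_\lambda/u_\lambda$, where $\lambda$ runs over the partitions of $r$ with $m_1(\lambda)<p^s$;
\item the $e_\lambda/u_\lambda$, for the same $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem.dict} and Theorem~\ref{thm.crit} it suffices to show that the corresponding class functions form bases of the space of $k$-valued class functions that are constant on $s$-equivalence classes. In (i) they are the indicator functions of these classes, so this is clear. In (ii) and (iii) they are independent by Lemma~\ref{lem.dict}, and there are as many of them as there are classes. It remains to check \eqref{eq.cond} for $\eta_\lambda$ and $\sgn\cdot\eta_\lambda$ when $r\ge q$ and $m_1(\lambda)<q$. From $\sgn(\rho)^p=1$ we get $\sgn(\rho)=1$ in $k$, so we need only consider $\eta_\lambda$.

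Let $\tau\in S_{r'}$. Both $\tau$ and $\tau\rho$ commute with $C$, so $C$ acts on the set partitions counted by $\eta_\lambda(\tau)$, and on those counted by $\eta_\lambda(\tau\rho)$. By \eqref{eq.fix} we may restrict both counts to the $C$-fixed set partitions, that is, those whose blocks are permuted by $C$.

Let $B$ be a block of a $C$-fixed set partition of shape $\lambda$, and suppose that $\rho B\ne B$. Every nontrivial subgroup of $C$ contains $\rho$, so the $q$ blocks $\gamma B$, $\gamma\in C$, are distinct and hence disjoint. They lie in $\Lambda$, since $C$ fixes all other points. As $|\Lambda|=q$, they are $q$ singletons, contrary to $m_1(\lambda)<q$. Thus $\rho B=B$ for every block $B$. Consequently $\tau B=B$ if and only if $\tau\rho B=B$, and the two counts agree.
\end{proof}

\begin{rems}
1.\ The trace form gives an isomorphism $\g\cong\g^*$ of $G$-modules which sends $E_{ij}$ to $x_{ji}$. Under it the tensor $\sum_{a\in[n]^r}\bigotimes_lE_{a_{\pi(l)}a_l}$ becomes $f_\pi$. So Theorem~\ref{thm.main}(i) also gives \cite[Thm~2.1]{T}, which is the version for the divided power algebra of $\g$.\\
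2.\ The class function $u_\lambda\eta_\lambda$ is the permutation character of $S_r$ on the cosets of a Young subgroup of type $\lambda$. Like every character, it satisfies \eqref{eq.cond} modulo $p$. The proof above shows that this survives division by $u_\lambda$ when $m_1(\lambda)<q$, however large the other multiplicities are.
\end{rems}

\subsection{Invariants of the Lie algebra}\label{ss.inf}
In \cite{T} the next lemma is deduced from a theorem of Skryabin \cite{Skr}, and a second argument using polynomial modules is sketched. The proof below adapts to $\g$ the familiar method of evaluating an endomorphism on one tensor; compare \cite[Thm~2.1]{BD} for groups.

\begin{lem}\label{lem.inf}
If $n\ge r$, then the $f_\pi$ span the $\g$-invariant $r$-linear functions on $\g$.
\end{lem}
\begin{proof}
Let $v_1,\ldots,v_n$ be the standard basis of $V=k^n$. For $a\in[n]^r$ put $v_a=v_{a_1}\ot\cdots\ot v_{a_r}$, and put $v=v_1\ot\cdots\ot v_r$. Sending $T$ to the function $\tr(T\circ(X_1\ot\cdots\ot X_r))$ identifies $\End(V^{\ot r})$, as a $G$-module, with the $r$-linear functions on $\g$. The place permutation $T_\pi:v_a\mapsto v_{a\circ\pi}$ corresponds to $f_\pi$, since both functions take the value $1$ at $(E_{a_1b_1},\ldots,E_{a_rb_r})$ if $b=a\circ\pi$, and $0$ otherwise.

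Now let $T$ commute with $\g$. For $j\le r$ we have $E_{jj}v=v$, and so $E_{jj}Tv=Tv$. Since $E_{jj}$ multiplies $v_b$ by the number of entries $j$ in $b$, each $v_b$ occurring in $Tv$ involves all of $v_1,\ldots,v_r$. That is, $Tv$ is a linear combination of the $T_\pi v$. After subtracting the same combination of the $T_\pi$ from $T$, we may assume that $T$ kills $v$, and hence the $\g$-submodule $M$ generated by $v$. It remains to show that $M=V^{\ot r}$.

For distinct $i,j\le r$ we have $T_{(i\,j)}v=E_{ij}E_{ji}v-v\in M$. Place permutations commute with $\g$, so they all preserve $M$. To show that $v_a\in M$ we may therefore reorder $a$, and assume that $a_j=j$ for every $j\le r$ that occurs in $a$. Then no $l$ with $a_l\ne l$ occurs in $a$. Apply the $E_{a_ll}$ for these $l$ to $v$, one after another. Each of them changes only the $l$-th factor, from $v_l$ to $v_{a_l}$, and we arrive at $v_a$.
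\end{proof}

\begin{cornn}[{cf.\ \cite[Prop~2.1]{T}}]
If $n\ge r$, then $(D^r)^\g=(D^r)^G$ and $(D_s^r)^\g=(D_s^r)^G$. In particular, the three families of Theorem~\ref{thm.main} are bases of $(D_s^r)^\g$.
\end{cornn}
\begin{proof}
A $G$-invariant is always a $\g$-invariant. Conversely, by Lemma~\ref{lem.inf} a $\g$-invariant in $D^r$ is a linear combination of the $f_\pi$, and these are $G$-invariant.
\end{proof}

\end{document}
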